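\documentclass[10pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\bf #1}\par\nobreak}

\newcounter{num}\numberwithin{num}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}[num]{Theorem}
\newtheorem{proposition}[num]{Proposition}
\newtheorem{lemma}[num]{Lemma}
\numberwithin{equation}{section}

\title[A short proof for Landau--Coulomb in $L^{3/2}$]{A short proof of global existence for the Landau--Coulomb equation in $L^{3/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Golding, Gualdani and Loher proved that the homogeneous Landau--Coulomb equation has smooth solutions for data in weighted $L^p$, $p\ge 3/2$. These solutions regularize at the rate of the heat equation, are unique when $p>3/2$, and are global under a moment condition and a pointwise lower bound on the data. We give a short proof of these results, which also removes the lower bound.

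The main step is an $\eps$-regularity criterion that involves only the initial datum. To prove it, we truncate the solution at a level that rises linearly in time. The rise acts as a strong absorption, and the part of the solution above the level vanishes in finite time. One scalar differential inequality thus replaces two De Giorgi iterations and the coupled system used to propagate the critical norm.
\end{abstract}

\maketitle

\tableofcontents

This paper concerns the spatially homogeneous Landau--Coulomb equation in three dimensions,
\begin{equation}\label{eq:landau}
\partial_t f=\nabla\cdot\big(A[f]\nabla f-f\,\nabla a[f]\big)=A[f]:\nabla^2 f+f^2,
\end{equation}
whose coefficients are
\[
A[f]=\frac{1}{8\pi|v|}\Big(I-\frac{v\otimes v}{|v|^2}\Big)*f,\qquad a[f]=\frac1{4\pi|v|}*f .
\]
The two forms of \eqref{eq:landau} agree because $\nabla\cdot A=\nabla a$ and $-\Delta a=f$. Guillen and Silvestre \cite{GS} showed that the Fisher information
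\[
i(f)=4\int_{\R^3}|\nabla\sqrt f|^2\dd v
\]
is nonincreasing along the flow, and deduced that data with Maxwellian upper bounds give global smooth solutions. Golding, Gualdani and Loher \cite{GGL} then treated unbounded, slowly decaying data, down to the exponent $p=3/2$ at which $A[f]$ may be unbounded.

The argument of \cite{GGL} has several parts. A De Giorgi iteration bounds $f$, provided that $(f-K)_+$ is small in a critical energy norm on a whole time interval. That smallness is propagated by a coupled system of inequalities for $(f-K)_+$ and $\min(f,2K)$. A second iteration handles $p>3/2$. Finally, a pointwise lower bound is propagated in order to estimate $i(f)$.

We replace the first three parts by one observation. Fix $K,\tau>0$ with $K\tau\le 1/16$, put $\lambda=K/\tau$, and let $u=(f-K-\lambda t)_+$. For $t\le\tau$,
\[
\partial_t u\le A[f]:\nabla^2u+2u^2-\lambda/2\qquad\text{on }\{u>0\}.
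\]
The last term is an absorption that does not weaken as $u\to0$. Together with the diffusion, it gives $y'\le-c\sqrt\lambda\,y^{2/3}$ for $y=\int u^{3/2}\brak{v}^{9/2}\dd v$, as long as $y$ is small. So $y$ stays small, which propagates the critical norm, and it reaches zero, which is the $L^\infty$ bound. Every $p>3/2$ follows by Chebyshev's inequality. The fourth part is replaced by a weighted entropy estimate.

\medskip

{\bf Literature:} Villani \cite{Villani} constructed global $H$-solutions for data of finite mass, energy and entropy, and Fournier \cite{Fournier} proved uniqueness in $L^1_tL^\infty_v$. Conditional $L^\infty$ bounds are found in \cite{Silvestre,GG,ABDL}, and a local theory for $p>3/2$ with many moments in \cite{GL}.

Several later works reach rough data by other routes. Ji \cite{Ji} obtains global smooth solutions with $i(f(t))\lesssim 1/t$ for small $t$ from data in $L^1_5\cap L\log L$, a larger class than that of Theorem \ref{thm:global} below. He extracts a coercive term from the six-dimensional computation of \cite{GS}, and then applies the conditional bound of \cite{Silvestre}. Desvillettes, Golding, Gualdani and Loher \cite{DGGL} combine entropy dissipation, an $L^2$ estimate and a weighted entropy to obtain the rate $t^{-9/2}$ from eighteen moments. He, Ji and Luo \cite{HJL} treat data in $H^{-1/2}_3\cap L^1_7\cap L\log L$ by localizing in velocity and frequency. Xu \cite{Xu} proves an a priori $L^\infty$ bound at positive times from mass, energy and entropy alone, using a weighted version of the six-dimensional computation followed by Moser and De Giorgi iterations. None of these statements contains Theorem \ref{thm:local}, which assumes only two $L^1$ moments and gives the heat rate and strong continuity. Our proof uses \cite{GS} only through its statement, and needs no entropy dissipation estimate and no conditional $L^\infty$ bound.

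The following ideas are borrowed. From \cite{GGL} we keep the weight $\brak{v}^{9/2}$ with its Sobolev inequality, the use of uniform integrability to make $(f-K)_+$ small, and the general plan: approximate, integrate $i(f)$ in time, and reduce uniqueness to \cite{Fournier}. The entropy with weight $\brak{v}^3$ is taken from \cite{DGGL}; see also \cite{ABL}. Deducing extinction from diffusion and absorption is the classical energy method \cite{ADS}. Time-dependent levels are familiar from Stampacchia's approach to the maximum principle, which \cite{GGL} use for their lower bound. Our contribution is to let the motion of the level create the absorption. This stands to De Giorgi's iteration much as Gross's time-dependent exponent \cite{Gross} stands to Moser's.

\medskip

{\bf Main results:} Let $\brak{v}=(1+|v|^2)^{1/2}$ and $\norm{f}_{L^p_m}^p=\int|f|^p\brak{v}^m\dd v$. The initial datum is always assumed to satisfy
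\[
f_{in}\ge0,\qquad \int_{\R^3} f_{in}\dd v=1,\qquad \int_{\R^3}|v|^2f_{in}\dd v<\infty .
\]
A \emph{smooth solution} on $(0,T]$ is a nonnegative solution of \eqref{eq:landau} with unit mass, with energy $\int|v|^2f$ and entropy $\int f\log f$ bounded above, and with $\nabla_v^kf$ and $\partial_t\nabla_v^kf$ continuous for every $k$.\footnote{This class contains the smooth $H$-solutions in the uniqueness statement of \cite{GGL}. Higher time derivatives enter none of our arguments. In \cite{GGL} they are obtained by quoting \cite[Lemma 5.2]{GL}, which turns the uniform bounds assumed in our Lemma \ref{lem:compact} into local $C^k_{t,v}$ bounds for every $k$. We do not reprove that estimate. It applies to our approximations exactly as it does to theirs.}

\begin{main}[Local well-posedness]\label{thm:local}
Let $3/2\le p<\infty$ and $f_{in}\in L^p_{9/2}$. There are $T>0$ and a smooth solution $f$ on $(0,T]$ such that
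\[
f\in C([0,T];L^p_{9/2}),\qquad f(0)=f_{in},\qquad \norm{f(t)}_{L^\infty}\le t^{-\frac3{2p}}\quad\text{for }0<t\le T.
\]
If $p>3/2$, then $f$ coincides with every smooth solution $g$ on $(0,T]$ such that
\begin{enumerate}
\item $g(t)\to f_{in}$ in the sense of distributions as $t\to0^+$;
\item $g\in L^r(0,T;L^q_{9/2})$ for some $3/2<q\le\infty$ and $\frac{2q}{2q-3}<r\le\infty$.
\end{enumerate}
\end{main}

\begin{main}[Global existence]\label{thm:global}
Let $3/2\le p<\infty$, $m>6$ and $f_{in}\in L^p_{9/2}\cap L^1_m$. There is a smooth solution $f$ on $(0,\infty)$ that has the properties in Theorem \ref{thm:local} on some interval $[0,T]$ and belongs to $L^\infty_{loc}((0,\infty);L^\infty(\R^3))$. Its Fisher information is nonincreasing on $[0,\infty)$, and
\[
i(f(t))\le C(f_{in})\big(1+t^{-1}\big)\qquad\text{for all }t>0 .
\]
\end{main}

Theorem \ref{thm:local} is the local theorem of \cite{GGL}. Theorem \ref{thm:global} is their global theorem without the hypothesis $f_{in}\gtrsim\brak{v}^{-k}$. Their intermediate result, for data in $L^1_m$ with $m>6$ and finite Fisher information, is also included: by \eqref{eq:interp}, such data lie in $L^q_{9/2}$ for some $q>3/2$.

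\medskip

{\bf Open problems:} The argument leaves two questions untouched.
\begin{itemize}
\item Is there an equally short route to uniqueness for $p=3/2$? The bound $1/t$ is not integrable, so the reduction to \cite{Fournier} fails here, as it does in \cite{GGL}.
\item We use only the smallest eigenvalue of $A[f]$. Can a rising level, combined with the anisotropic inequalities of \cite{Xu}, replace the iterations there?
\end{itemize}

\medskip

{\bf Outline:} Section \ref{sec:tools} contains the coefficient bounds and the identity behind all our estimates. Section \ref{sec:prior} states the existence and uniqueness results that we quote. The $\eps$-regularity criterion is proved in Section \ref{sec:eps}, Theorem \ref{thm:local} in Section \ref{sec:local}, and Theorem \ref{thm:global} in Section \ref{sec:global}. Two routine lemmas are proved in the appendix.

\section{Known bounds and technical lemmas}\label{sec:tools}

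Integrals are over $\R^3$ unless indicated, and we often write $A,a$ for $A[f],a[f]$. We set
\[
\dd\mu=\brak{v}^{9/2}\dd v,\qquad \norm{\cdot}_q=\norm{\cdot}_{L^q(\mu)}=\norm{\cdot}_{L^q_{9/2}} .
\]
This norm dominates the unweighted one. We fix a smooth, radially nonincreasing $\eta$, equal to $1$ on $B_1$ and $0$ outside $B_2$, and put $\eta_R=\eta(\cdot/R)$ for $R\ge1$.

\begin{lemma}[{\cite[Lemma 3.2]{Silvestre}}]\label{lem:elliptic}
If $f\ge0$ has unit mass, energy at most $E$ and entropy at most $H$, then there is $c_0=c_0(E,H)>0$ such that
\begin{equation}\label{eq:elliptic}
A[f]\ge c_0\brak{v}^{-3}I .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:coeff}
Let $f\ge0$ have unit mass, and put $b=1+\norm{f*|\cdot|^{-2}}_\infty$. Then $0\le A\le aI$ and $a+|\nabla a|\le b$. Moreover, for $k\ge0$,
\begin{equation}\label{eq:b}
b\le C\big(1+\norm{f}_\infty^{2/3}\big),\qquad b\le C\big(1+k+\norm{(f-k)_+}_{9/2}\big),\qquad b\le1+i(f).
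\end{equation}
For $3/2<q<\infty$ and $q'=q/(q-1)$,
\begin{equation}\label{eq:a}
\norm{a}_\infty\le C_q\norm{f}_q^{q'/3},\qquad \int f^{3/2}\dd v\le\norm{f}_q^{q'/2}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertions follow from the form of the kernels and $|z|^{-1}\le1+|z|^{-2}$. Next split the convolutions at $|z|=\rho$, using the mass outside the ball and H\"older's inequality inside. For the first bound in \eqref{eq:b}, take $\rho=\norm{f}_\infty^{-1/3}$. For the second, take $\rho=1$ and use $f\le k+(f-k)_+$ and $|z|^{-2}\in L^{9/7}(B_1)$. For the first bound in \eqref{eq:a}, take $\rho=\norm{f}_q^{-q'/3}$. The last bound in \eqref{eq:b} is Hardy's inequality for $\sqrt f$, and the last in \eqref{eq:a} is interpolation between $L^1$ and $L^q$.
\end{proof}

The next inequality explains the exponent $9/2$. It is proved in the appendix.

\begin{lemma}\label{lem:sobolev}
Every compactly supported $h\in H^1(\R^3)$ satisfies $\norm{h}_6^2\le C\int\brak{v}^{-3}|\nabla h|^2\dd\mu$.
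\end{lemma}

We call a smooth solution \emph{rapidly decaying} if it is positive and belongs to $C([0,\infty);\mathcal S(\R^3))$. Such solutions conserve energy and have nonincreasing entropy.

\begin{lemma}\label{lem:identity}
Let $f$ be a smooth solution and $0\le W\in C_c^\infty(\R^3)$. Let $\Phi(x)=x_+^p$ with $p>1$, and let $k=k(t)\ge0$ be affine. With $\Phi,\Phi',\Phi''$ evaluated at $f-k$, the function $t\mapsto\int W\Phi\dd v$ is locally absolutely continuous, and
\begin{equation}\label{eq:identity}
\begin{aligned}
\frac{\dd}{\dd t}\int W\Phi\dd v+\int W\Phi''A\nabla f\cdot\nabla f\dd v
&=\int W\big[(f^2-k')\Phi'-f\Phi\big]\dd v\\
&\quad+\int\Phi\,\big(A:\nabla^2W+2\nabla a\cdot\nabla W\big)\dd v .
\end{aligned}
\end{equation}
Here $\Phi''(x)=0$ for $x\le0$. With $k=0$, the identity also holds for $\Phi(x)=x$ and, if $f>0$, for $\Phi(x)=x\log x$. If $f$ is rapidly decaying, one may take $W=\brak{v}^m$ in all these cases, and the last integral is then at most $C_m\,b\int W|\Phi|\dd v$.
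\end{lemma}

\begin{proof}
If $\Phi$ is $C^2$, the chain rule gives
\[
\partial_t\Phi=A:\nabla^2\Phi-\Phi''A\nabla f\cdot\nabla f+(f^2-k')\Phi' .
\]
Multiply by $W$, integrate by parts twice, and use
\[
\nabla^2:(WA)=A:\nabla^2W+2\nabla a\cdot\nabla W-Wf .
\]
For $p\le2$, approximate $\Phi''$ from below by nonnegative continuous functions. For $W=\brak{v}^m$, approximate $W$ by $\eta_RW$. In the time-integrated identity, the term containing $\Phi''$ converges monotonically and the others by dominated convergence. The last assertion follows from $|\nabla W|+|\nabla^2W|\le C_mW$.
\end{proof}

\section{Earlier existence and uniqueness results}\label{sec:prior}

We quote two theorems, both of which are also used in \cite{GGL}.

\begin{theorem}[{\cite[Theorems 1.2, 2.1 and 2.3]{GS}}]\label{thm:GS}
Let $0\le F_0\in C_c^\infty(\R^3)$ have unit mass. Then \eqref{eq:landau} has a global classical solution $F$ with $F(0)=F_0$. It is continuous up to $t=0$ and lies below a Maxwellian on each bounded time interval. For every $\delta>0$, the solution $F(\delta+\cdot)$ is rapidly decaying. The Fisher information $i(F(t))$ is nonincreasing on $[0,\infty)$.
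\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{Fournier}}]\label{thm:Fournier}
Two nonnegative weak solutions of \eqref{eq:landau} that belong to $L^\infty(0,T;L^1_2)\cap L^1(0,T;L^\infty)$ and have the same initial datum coincide.
\end{theorem}

Once an $L^\infty$ bound is known, compactness is a matter of linear interior regularity. The usual argument is recalled in the appendix.

\begin{lemma}\label{lem:compact}
Let $f_n$ be rapidly decaying solutions whose energies and entropies are uniformly bounded above. Suppose that they are uniformly bounded on $[s,T]\times\R^3$ for each $s\in(0,T)$. Then a subsequence converges locally uniformly on $(0,T]\times\R^3$ to a smooth solution.
\end{lemma}

\section{An \texorpdfstring{$\eps$}{epsilon}-regularity criterion from a rising level}\label{sec:eps}

\begin{proposition}\label{prop:eps}
For every $c_0>0$ there is $\eps_0\in(0,1)$ with the following property. Let $f$ be a rapidly decaying solution satisfying \eqref{eq:elliptic}, let $0<\tau\le1$, and let $0<K\le1/(16\tau)$. If
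\begin{equation}\label{eq:small}
\norm{(f(0)-K)_+}_{3/2}\le\eps_0K\tau,
\end{equation}
then
\[
\norm{f(\tau)}_\infty\le2K\qquad\text{and}\qquad\int_0^\tau\!\!\int(f-2K)_+^{5/2}\dd\mu\dd t\le\norm{(f(0)-K)_+}_{3/2}^{3/2}.
\]
\end{proposition}

For $x>K$ and $p\ge3/2$ we have $(x-K)^{3/2}\le K^{3/2-p}x^p$. Hence \eqref{eq:small} holds whenever
\begin{equation}\label{eq:cheb}
\int_{\{f(0)>K\}}f(0)^p\dd\mu\le(\eps_0\tau)^{3/2}K^p\qquad\text{for some }p\ge3/2 .
\end{equation}
This is why no separate subcritical criterion is needed.

\step{Step 1: The energy inequality}

Put $\lambda=K/\tau$ and $k(t)=K+\lambda t$, so that $K\le k\le2K$ on $[0,\tau]$. Define
\begin{equation}\label{eq:defs}
\begin{gathered}
u=(f-k)_+,\qquad h=u^{3/4},\\
y=\int u^{3/2}\dd\mu,\qquad X=\int u^{1/2}\dd\mu,\qquad Z=\norm{h}_6^2=\norm{u}_{9/2}^{3/2},\qquad D=Z+\lambda X .
\end{gathered}
\end{equation}
The function $u$ has compact support. Since $2k^2\le8K^2\le\lambda/2$,
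\begin{equation}\label{eq:absorb}
f^2-k'\le2u^2+2k^2-\lambda\le2u^2-\lambda/2 .
\end{equation}
Apply \eqref{eq:identity} with $\Phi(x)=x_+^{3/2}$ and $W=\brak{v}^{9/2}$, and drop the term $-f\Phi$:
\[
y'+\frac43\int A\nabla h\cdot\nabla h\dd\mu+\frac34\lambda X\le3\int u^{5/2}\dd\mu+Cby .
\]
By \eqref{eq:elliptic} and Lemma \ref{lem:sobolev}, the integral on the left controls $Z$. By H\"older's inequality, $\int u^{5/2}\dd\mu\le y^{2/3}Z$. By \eqref{eq:b}, $b\le C(1+K+Z^{2/3})\le C(\tau^{-1}+Z)$. So, for some $c=c(c_0)\in(0,1)$,
\begin{equation}\label{eq:energy}
y'+2cD\le C\big(y^{2/3}Z+yZ+y/\tau\big).
\end{equation}
Writing $u^{3/2}=(u^{1/2})^{3/4}(u^{9/2})^{1/4}$, H\"older's inequality also gives $y\le(XZ)^{3/4}$. Therefore
\begin{equation}\label{eq:coercive}
\sqrt\lambda\,y^{2/3}\le\sqrt{\lambda XZ}\le D .
\end{equation}

\step{Step 2: Smallness persists}

Suppose that $y^{2/3}\le2\eps_0K\tau$ at some time. Then $y\le y^{2/3}\le\eps_0$, and by \eqref{eq:coercive},
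\[
\frac y\tau\le\frac{\sqrt{2\eps_0K\tau}}{\tau}\,y^{2/3}=\sqrt{2\eps_0\lambda}\,y^{2/3}\le\sqrt{2\eps_0}\,D .
\]
The right side of \eqref{eq:energy} is thus at most $C'\sqrt{\eps_0}\,D$. Choose $\eps_0\le(c/3)^2$ with $C'\sqrt{\eps_0}\le c$. Then
\begin{equation}\label{eq:ode}
y'\le-cD\le-c\sqrt\lambda\,y^{2/3}
\end{equation}
as long as $y^{2/3}\le2\eps_0K\tau$. Since $y$ is continuous and $y(0)^{2/3}\le\eps_0K\tau$, it follows that $y$ is nonincreasing and \eqref{eq:ode} holds almost everywhere on $[0,\tau]$.

\step{Step 3: Extinction}

If $y(\tau)$ were positive, then $y^{1/3}$ would be nonincreasing with derivative at most $-\frac c3\sqrt\lambda$ almost everywhere. This would give
\[
0<y(\tau)^{1/3}\le y(0)^{1/3}-\frac c3\sqrt\lambda\,\tau\le\Big(\sqrt{\eps_0}-\frac c3\Big)\sqrt{K\tau}\le0 .
\]
Hence $y(\tau)=0$, that is, $f(\tau)\le k(\tau)=2K$. Finally, $(f-2K)_+\le u$, and \eqref{eq:ode} gives
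\[
\int_0^\tau\!\!\int u^{5/2}\dd\mu\dd t\le\int_0^\tau y^{2/3}Z\dd t\le\frac{\eps_0}{c}\,y(0)\le y(0).
\]
This proves Proposition \ref{prop:eps}. \qed

\section{The local in time theory for \texorpdfstring{$p\ge3/2$}{p at least 3/2}}\label{sec:local}

\subsection{Uniform estimates for smooth data}\label{sec:uniform}

Let $f_{in}$ be as in Theorem \ref{thm:local}. Constants may now depend on $f_{in}$ and $p$, but not on the index $n$ below.

\step{Approximation}

Truncate and mollify $\sqrt{f_{in}}$, square the result, and normalize its mass. This gives data in $C_c^\infty$ that converge to $f_{in}$ in $L^p_{9/2}\cap L^1_2$. Let $F_n$ be the corresponding solutions from Theorem \ref{thm:GS}, and put $f_n=F_n(\delta_n+\cdot)$. If $\delta_n>0$ is small enough, the $f_n$ are rapidly decaying solutions with
\[
f_n(0)\to f_{in}\quad\text{in }L^p_{9/2}\cap L^1_2,\qquad \limsup_{n\to\infty}i(f_n(0))\le i(f_{in})\in[0,\infty].
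\]
The second property holds because truncation and mollification converge in $H^1$ when $\sqrt{f_{in}}\in H^1$. If $f_{in}\in L^1_m$, we arrange convergence in $L^1_m$ as well.

The $L^p$ bound controls the initial entropies, so \eqref{eq:elliptic} holds with one constant $c_0$ for all $n$ and $t$. Convergence in $L^p(\mu)$ also implies
\[
\omega(K):=\sup_n\int_{\{f_n(0)>K\}}f_n(0)^p\dd\mu\longrightarrow0\qquad\text{as }K\to\infty .
\]

\step{The smoothing estimate}

For $0<\tau\le1$, put $K_\tau=\frac1{16}\tau^{-3/(2p)}\le1/(16\tau)$. With $K=K_\tau$, the right side of \eqref{eq:cheb} equals $\eps_0^{3/2}16^{-p}$, independently of $\tau$. Choose $T\le1$ such that $\omega(K_T)\le\eps_0^{3/2}16^{-p}$. Proposition \ref{prop:eps} then applies to every $f_n$ and every $\tau\le T$. Together with \eqref{eq:b}, it gives
\begin{equation}\label{eq:smoothing}
\norm{f_n(t)}_\infty\le t^{-\frac3{2p}},\qquad b(t)\le Ct^{-2/3},\qquad 0<t\le T .
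\end{equation}

\step{Propagation of the weighted norm}

We claim that there is a bounded function $\theta$ on $(0,T]$, independent of $n$, such that
\begin{equation}\label{eq:propagation}
\norm{f_n(t)}_p^p\le\norm{f_n(0)}_p^p+\theta(t),\qquad\lim_{t\to0^+}\theta(t)=0 .
\end{equation}
Let $N(t)=\norm{f_n(t)}_p^p$. By \eqref{eq:identity} with $\Phi(x)=x_+^p$ and $k=0$,
\[
N'\le(p-1)\int f_n^{p+1}\dd\mu+Ct^{-2/3}N .
\]
If $p>3/2$, the integral is at most $t^{-3/(2p)}N$, and Gr\"onwall's lemma gives \eqref{eq:propagation}. If $p=3/2$, we use
\[
x^{5/2}\le4Kx^{3/2}+6(x-2K)_+^{5/2},
\]
which follows by separating the cases $x\le4K$ and $x>4K$. Take $K=K_\tau$. Gr\"onwall's lemma and the second conclusion of Proposition \ref{prop:eps} give
\[
N(t)\le\exp\Big(\frac t{8\tau}+Ct^{1/3}\Big)\big(N(0)+3\,\omega(K_\tau)\big),\qquad 0<t\le\tau\le T .
\]
The choice $\tau=\min(\sqrt t,T)$ proves \eqref{eq:propagation}.

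\subsection{Construction of the solution}\label{sec:construction}

By \eqref{eq:smoothing} and Lemma \ref{lem:compact}, a subsequence of $f_n$ converges to a smooth solution $f$ on $(0,T]$. It satisfies \eqref{eq:smoothing} and, by Fatou's lemma, $\norm{f(t)}_p^p\le\norm{f_{in}}_p^p+\theta(t)$.

\step{The initial datum}

For $0\le\varphi\in C_c^\infty$, identity \eqref{eq:identity} with $\Phi(x)=x$ gives
\[
\Big|\int\varphi\,\big(f_n(t)-f_n(0)\big)\dd v\Big|\le C_\varphi\int_0^tb(s)\dd s\le C_\varphi t^{1/3}.
\]
Hence $f(t)\to f_{in}$ in distributions as $t\to0^+$, and therefore weakly in $L^p(\mu)$. Since $\limsup_{t\to0^+}\norm{f(t)}_p\le\norm{f_{in}}_p$ and $L^p(\mu)$ is uniformly convex, the convergence is strong.

\step{Continuity at positive times}

Fix $s\in(0,T)$. On $[s,T]$, both $f$ and $b$ are bounded. Apply \eqref{eq:identity} to $f$ with $\Phi(x)=x_+^p$, $k=0$ and $W=\brak{v}^{9/2}(1-\eta_R)\eta_{R'}$. This weight and its first two derivatives vanish on $B_R$ and are bounded by $C\brak{v}^{9/2}$. Dropping the dissipation and letting $R'\to\infty$, we find
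\[
\sup_{s\le t\le T}\int_{|v|>2R}f(t)^p\dd\mu\le\int_{|v|>R}f(s)^p\dd\mu+C_s\int_s^T\!\!\int_{|v|>R}f^p\dd\mu\dd t .
\]
The right side tends to zero as $R\to\infty$. As $f$ is continuous on $[s,T]\times\R^3$, we obtain $f\in C([s,T];L^p(\mu))$. This proves the existence part of Theorem \ref{thm:local}.

\subsection{Uniqueness}

Let $p>3/2$, so that $f\in L^1(0,T;L^\infty)$. By Theorem \ref{thm:Fournier}, it suffices to show that $g\in L^1(0,T;L^\infty)$. This is immediate if $q=\infty$, so let $q<\infty$ and put $r_0=\frac{2q}{2q-3}<r$. Since $g$ need not decay rapidly, we first justify the extinction argument for it with a cutoff.

\begin{lemma}\label{lem:rough}
There is $\eps_1>0$, depending on $g$, with the following property. If $[s,s+\tau]\subset(0,T]$, $0<K\le1/(16\tau)$ and $\norm{(g(s)-K)_+}_{3/2}\le\eps_1K\tau$, then $g(s+\tau)\le2K$.
\end{lemma}

\begin{proof}
Use the notation \eqref{eq:defs} for $g$, with $\lambda=K/\tau$ and $k=K+\lambda(t-s)$. Put $\zeta=\eta_R^3$, $W=\zeta^2\brak{v}^{9/2}$, and
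\[
y_R=\norm{\zeta h}_2^2,\qquad X_R=\int\zeta^2u^{1/2}\dd\mu,\qquad Z_R=\norm{\zeta h}_6^2 .
\]
On $\{W>0\}\subset B_{2R}$ we have
\begin{equation}\label{eq:cutoff}
|\nabla^2W|+\frac{|\nabla W|^2}{W}+\brak{v}^{9/2}|\nabla\zeta|^2\le C\brak{v}^{9/2}\big(\eta_R+R^{-1}\big)^6\le C\big(W+R^{-3/2}\big).
\end{equation}
Apply \eqref{eq:identity} with $\Phi(x)=x_+^{3/2}$. Since $\nabla a=\nabla\cdot A$, its last integral equals
\[
-\int h^2A:\nabla^2W\dd v-4\int h\,A\nabla h\cdot\nabla W\dd v .
\]
By Young's inequality and \eqref{eq:cutoff}, this is at most
\[
\frac13\int WA\nabla h\cdot\nabla h\dd v+C\norm{a}_\infty\int\big(W+R^{-3/2}\big)h^2\dd v .
\]
Now use \eqref{eq:absorb}, $u\le g$, \eqref{eq:elliptic}, and Lemma \ref{lem:sobolev} for $\zeta h$, bounding the term with $\nabla\zeta$ by \eqref{eq:cutoff}. For some $c>0$ this gives
\[
y_R'+2c(Z_R+\lambda X_R)\le3\int g\,(\zeta h)^2\dd\mu+C\big(1+\norm{a}_\infty\big)\Big(y_R+R^{-3/2}\int g^{3/2}\dd v\Big).
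\]
As in the $\eps$-Poincar\'e inequalities of \cite{GG,ABDL,GGL}, the inequalities of H\"older and Young yield
\[
3\int g\,(\zeta h)^2\dd\mu\le3\norm{g}_q\,y_R^{1-\frac3{2q}}Z_R^{\frac3{2q}}\le cZ_R+C\norm{g}_q^{r_0}y_R .
\]
The remaining terms are controlled by \eqref{eq:a}, because $q'/3+q'/2<q'<r_0$. Hence
\[
y_R'+c(Z_R+\lambda X_R)\le\beta\,\big(y_R+R^{-3/2}\big),\qquad\beta:=C\big(1+\norm{g}_q^{r_0}\big)\in L^1(0,T),
\]
where $c$ and $C$ do not depend on $R,s,\tau,K$.

Let $E(t)=\exp(-\int_s^t\beta)$ and $c_1=c\exp(-\int_0^T\beta)$. The derivative of $E\,(y_R+R^{-3/2})$ is at most $-c_1(Z_R+\lambda X_R)$. Integrate and let $R\to\infty$. By monotone convergence, $Y=Ey$ satisfies
\[
Y(t_2)+c_1\int_{t_1}^{t_2}D\dd t\le Y(t_1),\qquad s\le t_1\le t_2\le s+\tau .
\]
Thus $Y$ is finite and nonincreasing. By \eqref{eq:coercive} and $Y\le y$, we have $Y'\le-c_1\sqrt\lambda\,Y^{2/3}$ almost everywhere. With $\eps_1=(c_1/3)^2$, Step 3 of Section \ref{sec:eps} gives $Y(s+\tau)=0$.
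\end{proof}

Let $G=\norm{g}_{L^r(0,T;L^q_{9/2})}$ and $\gamma=\frac1r+\frac3{2q}$. The assumption $r>r_0$ means that $\gamma<1$. Given $t\in(0,T]$ and $0<\delta\le t/2$, choose $s\in(t-2\delta,t-\delta)$ with $\norm{g(s)}_q\le G\delta^{-1/r}$. Put
\[
\tau=t-s\in(\delta,2\delta),\qquad K=G\,\eps_1^{-\frac3{2q}}\,\delta^{-\gamma}.
\]
Then $\norm{g(s)}_q^q\le(\eps_1\tau)^{3/2}K^q$, which implies the smallness hypothesis of Lemma \ref{lem:rough}, as in \eqref{eq:cheb}. Also $K\tau\le C\delta^{1-\gamma}\le1/16$ whenever $\delta\le\delta_0$, for some $\delta_0>0$ independent of $t$. Taking $\delta=\min(t/2,\delta_0)$, we conclude that
\[
\norm{g(t)}_\infty\le2K\le C\big(1+t^{-\gamma}\big).
\]
This is integrable on $(0,T)$, and Theorem \ref{thm:local} is proved. \qed

\section{The global in time theory for \texorpdfstring{$p\ge3/2$}{p at least 3/2}}\label{sec:global}

Let $f_{in}$ be as in Theorem \ref{thm:global}, and let $f_n$ be the approximations of Section \ref{sec:uniform}. Their data converge in $L^p(\mu)$ and in $L^1_m\subset L^1(\mu)$, hence also in $L^{3/2}(\mu)$. So \eqref{eq:smoothing} and \eqref{eq:propagation} hold with the exponent $3/2$ on some interval $(0,T_0]$, with $T_0\le1$:
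\begin{equation}\label{eq:critical}
\norm{f_n(t)}_\infty\le t^{-1},\qquad b(t)\le Ct^{-2/3},\qquad\norm{f_n(t)}_{3/2}\le C .
\end{equation}
By \eqref{eq:identity} with $\Phi(x)=x$, the moment $M(t)=\norm{f_n(t)}_{L^1_m}$ satisfies
\begin{equation}\label{eq:moment}
M'\le CbM\qquad\text{on }(0,\infty).
\end{equation}
In particular, $M\le C$ on $[0,T_0]$.

\subsection{The Fisher information}

Take $\Phi(x)=x\log x$ and $W=\brak{v}^3$ in \eqref{eq:identity}. This weight cancels the degeneracy in \eqref{eq:elliptic}, and $f^2\Phi'-f\Phi=f^2$. Therefore
\begin{equation}\label{eq:entropy}
\frac{\dd}{\dd t}\int\brak{v}^3f_n\log f_n\dd v+c_0\,i(f_n)\le\int\brak{v}^3f_n^2\dd v+Cb\int\brak{v}^3f_n|\log f_n|\dd v .
\end{equation}
For $x>0$ we have $x|\log x|\le x^{3/2}+\brak{v}x+e^{-\brak{v}}$. By \eqref{eq:critical} and the bound on $M$, it follows that on $(0,T_0]$
\[
\int\brak{v}^3f_n|\log f_n|\dd v\le C,\qquad\int\brak{v}^3f_n^2\dd v\le\norm{f_n}_\infty^{1/2}\norm{f_n}_{3/2}^{3/2}\le Ct^{-1/2}.
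\]
Integrating \eqref{eq:entropy} gives $\int_0^{T_0}i(f_n)\dd t\le C$. Since $i(f_n)$ is nonincreasing,
\begin{equation}\label{eq:fisher}
i(f_n(t))\le\frac{C}{\min(t,T_0)}\qquad\text{for all }t>0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:global}}

Fix $S>T_0$. By \eqref{eq:b} and \eqref{eq:fisher}, $b\le C$ on $[T_0,\infty)$. So \eqref{eq:moment} bounds $M$ on $[0,S]$, uniformly in $n$. Put $\sigma=\frac9{2m}$ and $q=3-2\sigma$, and note that $q>3/2$ because $m>6$. The inequalities of H\"older and Sobolev give, for every $F\ge0$,
\begin{equation}\label{eq:interp}
\norm{F}_q^q\le\Big(\int\brak{v}^mF\dd v\Big)^{\sigma}\Big(\int F^3\dd v\Big)^{1-\sigma}\le C\,\norm{F}_{L^1_m}^{\sigma}\,i(F)^{3(1-\sigma)} .
\end{equation}
Hence $\norm{f_n(t)}_q^q\le C_S$ on $[T_0/2,S]$. As $q>3/2$, we can choose $\tau\le T_0/2$ so small that $K=1/(16\tau)$ satisfies $C_S\le(\eps_0\tau)^{3/2}K^q$. By \eqref{eq:cheb}, Proposition \ref{prop:eps} applies on $[t-\tau,t]$ for every $t\in[T_0,S]$, and gives $\norm{f_n(t)}_\infty\le2K$.

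Together with \eqref{eq:critical}, Lemma \ref{lem:compact} and a diagonal argument, this produces a smooth solution $f\in L^\infty_{loc}((0,\infty);L^\infty)$. Section \ref{sec:construction} applies to it on $[0,T]$. By lower semicontinuity, $f(t)\in L^1_m$, the bound \eqref{eq:fisher} holds for $f$, and
\begin{equation}\label{eq:initialfisher}
i(f(t))\le\liminf_{n\to\infty}i(f_n(0))\le i(f_{in})\qquad\text{for all }t>0 .
\end{equation}

Monotonicity follows by restarting, as in \cite{GGL}. For $s>0$ we have $f(s)\in L^\infty\cap L^1_m\subset L^2_{9/2}$. The construction above, with $p=2$ and datum $f(s)$, gives a solution $\tilde f\in L^1_{loc}([0,\infty);L^\infty)$. By Theorem \ref{thm:Fournier}, $\tilde f=f(s+\cdot)$. Then \eqref{eq:initialfisher}, applied to $\tilde f$, gives $i(f(s+t))\le i(f(s))$. \qed

\appendix
\section{Proofs of Lemmas \ref{lem:sobolev} and \ref{lem:compact}}

\begin{proof}[Proof of Lemma \ref{lem:sobolev}]
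This is the computation of \cite[Appendix A]{GGL}. Let $\rho=\brak{v}^{3/4}$. Then $\Delta\rho=\frac34\brak{v}^{-13/4}\big(3+\frac74|v|^2\big)>0$. Since $|\nabla(\rho h)|^2=\rho^2|\nabla h|^2+\nabla\rho\cdot\nabla(\rho h^2)$,
\[
\int|\nabla(\rho h)|^2\dd v=\int\rho^2|\nabla h|^2\dd v-\int h^2\rho\,\Delta\rho\dd v\le\int\brak{v}^{-3}|\nabla h|^2\dd\mu .
\]
Apply the usual Sobolev inequality to $\rho h$, and note that $\rho^6\dd v=\dd\mu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
All bounds below are local in $(0,T]\times\R^3$ and uniform in $n$. By Lemmas \ref{lem:elliptic} and \ref{lem:coeff}, the equation $\partial_tf_n-A[f_n]:\nabla^2f_n=f_n^2$ is locally uniformly parabolic with bounded right side. The Krylov--Safonov estimate \cite{KS} bounds $f_n$ in a H\"older space.

The kernel of $A$ is locally integrable, and its derivatives are bounded away from the origin. As $f_n$ has unit mass, a local bound on $f_n$ in $L^\infty_tC^{k,\alpha}_v$ therefore gives the same bound on $A[f_n]$. The interior Schauder estimate in $v$, which requires no time regularity of the coefficients \cite{Brandt}, then bounds $f_n$ in $L^\infty_tC^{k+2,\alpha}_v$. So every $\nabla_v^kf_n$ is bounded, and by the equation so is every $\partial_t\nabla_v^kf_n$.

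By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly, with all its $v$-derivatives, to some $f$. The energy bound upgrades this to convergence in $L^1(\R^3)$, locally uniformly in time. Hence $f$ has unit mass, and $A[f_n]\to A[f]$ locally uniformly with all $v$-derivatives. By the equation, $\partial_t\nabla_v^kf_n$ converges too, and $f$ solves \eqref{eq:landau}. The energy and entropy bounds pass to the limit by Fatou's lemma, applied to $|v|^2f_n$ and to $f_n\log f_n+\brak{v}f_n+e^{-\brak{v}}\ge0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDL} R. Alonso, V. Bagland, L. Desvillettes and B. Lods, \emph{A priori estimates for solutions to Landau equation under Prodi--Serrin like criteria}, Arch. Ration. Mech. Anal. 248 (2024).

\bibitem{ABL} R. Alonso, V. Bagland and B. Lods, \emph{Uniform estimates on the Fisher information for solutions to Boltzmann and Landau equations}, Kinet. Relat. Models 12 (2019), 1163--1183.

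\bibitem{ADS} S. N. Antontsev, J. I. D\'iaz and S. Shmarev, \emph{Energy Methods for Free Boundary Problems}, Birkh\"auser, Boston, 2002.

\bibitem{Brandt} A. Brandt, \emph{Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle}, Israel J. Math. 7 (1969), 254--262.

\bibitem{DGGL} L. Desvillettes, W. Golding, M. P. Gualdani and A. Loher, \emph{Production of the Fisher information for the Landau--Coulomb equation with $L^1$ initial data}, arXiv:2410.10765.

\bibitem{Fournier} N. Fournier, \emph{Uniqueness of bounded solutions for the homogeneous Landau equation with a Coulomb potential}, Comm. Math. Phys. 299 (2010), 765--782.

\bibitem{GGL} W. Golding, M. Gualdani and A. Loher, \emph{Global smooth solutions to the Landau--Coulomb equation in $L^{3/2}$}, arXiv:2401.06939.

\bibitem{GL} W. Golding and A. Loher, \emph{Local-in-time strong solutions of the homogeneous Landau--Coulomb equation with $L^p$ initial datum}, La Matematica 3 (2024); arXiv:2308.10288.

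\bibitem{Gross} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. 97 (1975), 1061--1083.

\bibitem{GG} M. Gualdani and N. Guillen, \emph{On $A_p$ weights and the Landau equation}, Calc. Var. Partial Differential Equations 58 (2019), Paper No. 17.

\bibitem{GS} N. Guillen and L. Silvestre, \emph{The Landau equation does not blow up}, Acta Math. 234 (2025); arXiv:2311.09420.

\bibitem{HJL} L.-B. He, J. Ji and Y. Luo, \emph{Existence, uniqueness and smoothing estimates for spatially homogeneous Landau--Coulomb equation in $H^{-1/2}$ space with polynomial tail}, arXiv:2412.07287.

\bibitem{Ji} S. Ji, \emph{Dissipation estimates of the Fisher information for the Landau equation}, arXiv:2410.09035.

\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR Izv. 16 (1981), 151--164.

\bibitem{Silvestre} L. Silvestre, \emph{Upper bounds for parabolic equations and the Landau equation}, J. Differential Equations 262 (2017), 3034--3055.

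\bibitem{Villani} C. Villani, \emph{On a new class of weak solutions to the spatially homogeneous Boltzmann and Landau equations}, Arch. Ration. Mech. Anal. 143 (1998), 273--307.

\bibitem{Xu} L. Xu, \emph{Macroscopic $L^\infty$ bounds for the homogeneous Landau--Coulomb equation}, arXiv:2611.17000.

\end{thebibliography}

\end{document}
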